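# Many-body spectrum of a $\mathcal{PT}$-symmetric Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the low-lying spectrum of a two-species Bose gas in the parity-time ($\mathcal{PT}$) symmetric potential $\Omega(\sigma_x+i\gamma\sigma_z)$. At large atom number, with the interaction energy and box size fixed, we prove that the exact complex eigenvalues converge to sums of explicit quasi-particle frequencies. The theorem covers the whole stable region studied by Cui and extends beyond the single-particle exceptional point $\gamma=1$. The lower branch is a gapless phonon: the previously reported gap comes from expanding about a non-stationary condensate. Spontaneous $\mathcal{PT}$ breaking of the quasi-particles is confirmed, with a corrected phase diagram in closed form, and it produces exceptional points of the full many-body Hamiltonian. The predicted $\gamma$-induced collapse is replaced by a liquid that is self-bound already at mean-field order.

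## I. Introduction

A $\mathcal{PT}$-symmetric Hamiltonian can have real eigenvalues, which merge at exceptional points (EPs) and then become complex [1]. For interacting particles, even the lowest eigenvalue is hard to identify. There is no min-max principle, and a mean-field solution need not describe the bottom of the spectrum.

Cui [2] studied quantum fluctuations of a two-species Bose-Einstein condensate (BEC) in the potential

$$V_{\rm PT}=\Omega(\sigma_x+i\gamma\sigma_z),\qquad \Omega>0,\quad\gamma\ge0. \tag{1}$$

For $\gamma<1$, that work predicted $\mathcal{PT}$-broken quasi-particles, an excitation gap, and a collapse arrested by the Lee-Huang-Yang (LHY) energy. The gap is at odds with the Goldstone theorem of non-Hermitian field theories [3]. More recently, Panu *et al.* [4] developed a self-consistent biorthogonal Bogoliubov theory for a scalar BEC whose non-Hermiticity can be gauged away. For Hermitian gases, Bogoliubov's spectrum has been proved in the mean-field limit [5,6], whereas for non-Hermitian dynamics even the Hartree approximation can fail [7]. We know of no counterpart of Refs. [5,6] for a Bose gas with complex spectrum.

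Here we prove one for the potential (1). Our main findings are the following.

**(I)** The exact eigenvalues of lowest real part converge, with algebraic multiplicities, to an explicit Bogoliubov spectrum (Theorem 1). Repulsion in the spin channel keeps the ground state simple and real beyond $\gamma=1$.

**(II)** The spectrum is *gapless*. Quasi-particles break $\mathcal{PT}$ symmetry in at most one momentum interval, which never reaches $k=0$.

**(III)** The potential $V_{\rm PT}$ does *not* cause collapse. It binds the gas into a liquid without the help of the LHY energy (Theorem 2).

Section II sets up the model, and Sec. III finds the condensate. Section IV states the main theorem, whose consequences are worked out in Secs. V and VI. Sections VII and VIII discuss experiments and limitations. The appendices complete the proofs.

## II. Model

Consider $N\ge2$ bosons in a periodic box of side $L$ and volume $V$, with $\hbar=1$:

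$$H_N=\sum_j\Big[\frac{p_j^2}{2m}+V_{\rm PT}^{\,j}\Big]+\frac1{N-1}\sum_{i<j}w_{ij}\,(u+\lambda\sigma_z^i\sigma_z^j). \tag{2}$$

Here $w_{ij}=w(\mathbf r_i-\mathbf r_j)$, where $w(\mathbf r)=\sum_{\mathbf k}w_{\mathbf k}e^{i\mathbf k\cdot\mathbf r}$ and $w_0=1$. The couplings are

$$u=gn(1+\eta)/2,\qquad \lambda=gn(1-\eta)/2,\qquad n=(N-1)/V.$$

For $w=V\delta(\mathbf r)$ this is the model of Ref. [2], with intra-species coupling $g>0$ and inter-species coupling $\eta g$. We write $\tilde\Omega=\Omega/(gn)$ and $\epsilon_k=k^2/2m$.

We treat two types of interaction.

- **(a)** In any dimension, $w\ge0$, $w_{\mathbf k}\ge0$ and $\sum w_{\mathbf k}<\infty$. This includes the contact interaction $w_{\mathbf k}\equiv1$ regularized on a grid with an odd number of points per side.
- **(b)** In one dimension, the continuum contact interaction $w_k\equiv1$.

The limit $N\to\infty$ is taken at fixed $gn$, $L$ and $w$. By the ground state we mean the eigenstate whose eigenvalue has the smallest real part.

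### A. Single-particle physics

The eigenvalues of $V_{\rm PT}$ are $\pm\Omega\sqrt{1-\gamma^2}$. For real $\beta$, put $s=\sinh\beta$, $c=\cosh\beta$ and $S=\prod_je^{\beta\sigma_y^j/2}$. This non-unitary rotation preserves the spectrum and acts on each atom as

$$S\sigma_xS^{-1}=c\sigma_x-is\sigma_z,\qquad S\sigma_zS^{-1}=c\sigma_z+is\sigma_x. \tag{3}$$

The choice $\tanh\beta=\gamma$ diagonalizes $V_{\rm PT}$ and gives the basis of Ref. [2]. We leave $\beta$ free.

Let $|a\rangle$ and $|b\rangle=\sigma_z|a\rangle$ be the states with $\sigma_x=-1$ and $+1$. The condensate mode will be $\varphi=|\mathbf k=0,a\rangle$. We denote the total kinetic energy by $T$ and the number of $b$ atoms by $N_b$.

### B. Interaction channels

Substituting (3) into (2) gives the exact identity

$$\mathcal L_N\equiv SH_NS^{-1}-Ne(\beta)=T+\delta N_b+ie'(\beta)\sum_j\sigma_z^j+\frac1{N-1}\sum_{i<j}W_{ij}. \tag{4}$$

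The coefficients are

$$\delta=2\Omega(c-\gamma s),\qquad \kappa=u-\lambda s^2,\qquad G=\lambda sc,\qquad e(\beta)=\frac{\kappa-\delta}{2},$$

and the two-body term is

$$W_{12}=w_{12}(u+\lambda c^2\sigma_z^1\sigma_z^2-\lambda s^2\sigma_x^1\sigma_x^2)-\kappa+iG\big[\sigma_z^1(1+w_{12}\sigma_x^2)+\sigma_z^2(1+w_{12}\sigma_x^1)\big]. \tag{5}$$

Acting on two condensed atoms, it gives

$$VW_{12}\,\varphi\otimes\varphi=(w_{12}-1)\big[\kappa|aa\rangle-iG|ab\rangle-iG|ba\rangle\big]+\lambda c^2w_{12}|bb\rangle. \tag{6}$$

Every component on the right has *both* atoms outside $\varphi$. The same holds for $W^\dagger$, which is obtained by $G\to-G$.

## III. Mean-field ground state

The only term of (4) that is linear in the fluctuations is $ie'\sum_j\sigma_z^j\simeq ie'\sqrt N(b_0+b_0^\dagger)$. It vanishes when

$$\gamma=\tanh\beta+\frac\lambda\Omega\sinh\beta. \tag{7}$$

At a root of (7) we write $e=e(\beta)$ and define

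$$\Delta=\delta+2\lambda s^2=\frac{2\Omega}{c},\qquad P=\Delta+2\lambda c^2=\frac{2(\Omega+\lambda c^3)}{c}. \tag{8}$$

For $\eta<1$, Eq. (7) has exactly one root for every $\gamma$, and this root is the strict maximum of $e(\beta)$.

For $\eta\ge1$ we take the root with $P>0$. The right side of (7) increases until $c^3=\Omega/|\lambda|$, where it equals $\tanh^3\beta$. This root therefore exists precisely when

$$\gamma^{2/3}+(|\lambda|/\Omega)^{2/3}<1. \tag{9}$$

Our theorem holds in two regions.

**Region A:** $-1<\eta<1$, $\kappa\ge0$ and $\delta>0$. By (7), the last two conditions read

$$\gamma\le\sqrt{\frac{1+\eta}2}+\frac{\sqrt{1-\eta^2}}{2\tilde\Omega},\qquad\text{and}\qquad \gamma\le1\ \text{ or }\ (\gamma^2-1)^{3/2}<\frac{\gamma(1-\eta)}{2\tilde\Omega}. \tag{10}$$

This contains the entire stable region $2\gamma^2-1<\eta<1$ of Ref. [2]. It also contains any given $\gamma$ once $\tilde\Omega$ is small enough.

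**Region B:** $\eta\ge1$, $P>0$ and $u\ge|\lambda|c^2$. For $\tilde\Omega\le3\sqrt3/2$ this is all of (9), because then $u^3\ge\frac{27}{4}(gn)^2|\lambda|\ge\Omega^2|\lambda|$.

The following bound replaces the variational principle. We write ${\rm Re}\,A=(A+A^\dagger)/2$.

**Lemma 1.** *Let $w$ be of type (a), and let $\beta$ be any real number. If $\lambda\ge0$ and $\kappa\ge0$, then*

$${\rm Re}\,\mathcal L_N\ge T+\delta N_b-gn\,w(0). \tag{11}$$

*In region B, with $\beta$ the root of (7), ${\rm Re}\,\mathcal L_N\ge T+PN_b-(\kappa+|\lambda|c^2)w(0)$.*

*Proof.* For $O\in\{1,\sigma_x,\sigma_y,\sigma_z\}$ put $[O]=(N-1)^{-1}\sum_{i<j}w_{ij}O_iO_j$. Since $w_{\mathbf k}\ge0$ and $w_0=1$, we have $\sum_{i,j}w_{ij}O_iO_j\ge(\sum_jO_j)^2$. Removing the terms $i=j$ gives

$$[1]\ge\frac N2-w(0),\qquad [\sigma_x]\ge\frac N2-2N_b-w(0),\qquad [\sigma_{y,z}]\ge-w(0). \tag{12}$$

From (4) and (5),

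$${\rm Re}\,\mathcal L_N=T+\delta N_b-\frac{N\kappa}2+u[1]+\lambda c^2[\sigma_z]-\lambda s^2[\sigma_x].$$

For $\lambda\ge0$, use $[\sigma_x]\le[1]$, which follows from $w\ge0$. The last three terms are then at least $\kappa[1]+\lambda c^2[\sigma_z]$. Now (12) and $\kappa+\lambda c^2=gn$ give (11).

For $\lambda\le0$, use $\boldsymbol\sigma^i\cdot\boldsymbol\sigma^j\le1$, so that $[\sigma_z]\le[1]-[\sigma_x]-[\sigma_y]$. The last three terms are then at least

$$(u-|\lambda|c^2)[1]+|\lambda|(c^2+s^2)[\sigma_x]+|\lambda|c^2[\sigma_y].$$

All three coefficients are nonnegative, and the first two sum to $\kappa$. Apply (12) and $\delta-2|\lambda|(c^2+s^2)=P$. ∎

The mean-field energy of Ref. [2] is $e(\beta_0)$, with $\tanh\beta_0=\gamma$. In region A with $0<\gamma<1$, it is strictly smaller than $e$. By (11), $Ne(\beta_0)$ lies below the real part of every eigenvalue by an amount of order $N$.

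## IV. Bogoliubov analysis

From now on $\beta$ solves (7). We keep the terms of (4) with two condensate operators and replace each such operator by $\sqrt N$.

The pairing amplitudes are given by (6), and the exchange amplitudes of (5) coincide with them. The direct term is the average of $W_{12}$ over one condensed atom, which equals $2\lambda s^2|b\rangle\langle b|$ and shifts $\delta$ to $\Delta$. With $\psi_{\mathbf k}=(a_{\mathbf k},b_{\mathbf k})$ and $a_0$ omitted, the result is

$$\mathcal L=\sum_{\mathbf k}\Big[\psi_{\mathbf k}^\dagger(D_{\mathbf k}+B_{\mathbf k})\psi_{\mathbf k}+\tfrac12\big(\psi_{\mathbf k}^\dagger B_{\mathbf k}\psi_{-\mathbf k}^\dagger+\psi_{-\mathbf k}B_{\mathbf k}\psi_{\mathbf k}\big)\Big], \tag{13}$$

$$D_{\mathbf k}=\begin{pmatrix}\epsilon_k&0\\0&\epsilon_k+\Delta\end{pmatrix},\qquad B_{\mathbf k}=w_{\mathbf k}\begin{pmatrix}\kappa&-iG\\-iG&\lambda c^2\end{pmatrix}.$$

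The squared frequencies are the eigenvalues of $K_{\mathbf k}=D_{\mathbf k}^{1/2}(D_{\mathbf k}+2B_{\mathbf k})D_{\mathbf k}^{1/2}$:

$$\omega_{\mathbf k\pm}^2=\frac{X+Y}2\pm\frac12\sqrt{(Y-X)^2-16G^2w_{\mathbf k}^2\,\epsilon_k(\epsilon_k+\Delta)}, \tag{14}$$

where

$$X=\epsilon_k(\epsilon_k+2\kappa w_{\mathbf k}),\qquad Y=(\epsilon_k+\Delta)(\epsilon_k+\Delta+2\lambda c^2w_{\mathbf k}).$$

Since $0\le w_{\mathbf k}\le1$, we have ${\rm Re}\,K_{\mathbf k}={\rm diag}(X,Y)>0$ for $\mathbf k\ne0$ in both regions. We can therefore choose ${\rm Re}\,\omega_{\mathbf k\pm}>0$. At $\mathbf k=0$ only $\omega_{0+}=\sqrt{\Delta P}$ occurs. The zero-point energy is

$$E_{\rm zp}=\tfrac12(\omega_{0+}-\Delta-\lambda c^2)+\tfrac12\sum_{\mathbf k\neq0}\big(\omega_{\mathbf k+}+\omega_{\mathbf k-}-2\epsilon_k-\Delta-gn\,w_{\mathbf k}\big). \tag{15}$$

**Theorem 1.** *Let $w$ be of type (a) or (b), and let the parameters lie in region A or B. Form the list of levels*

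$$E_{\rm zp}+\sum_{(\mathbf k,\nu)\ne(0,-)}n_{\mathbf k\nu}\,\omega_{\mathbf k\nu},\qquad n_{\mathbf k\nu}=0,1,2,\dots, \tag{16}$$

*with finitely many $n_{\mathbf k\nu}\neq0$. Let $E$ be a real number that is not the real part of any level. For large $N$, the eigenvalues of $H_N-Ne$ with real part below $E$, counted with algebraic multiplicity, correspond one-to-one to the levels with real part below $E$. They converge to these levels as $N\to\infty$. The same holds in each sector of total momentum $\sum n_{\mathbf k\nu}\mathbf k$.*

The proof is in Appendices A and B. It does not assume condensation or diagonalizability, so it applies at the EPs too.

The operator $\mathcal{PT}$, combined with spatial inversion, preserves momentum and conjugates eigenvalues. A real level that is simple in its momentum sector therefore gives an *exactly real* eigenvalue at large $N$. In particular, the ground state is simple and real, with energy $Ne+E_{\rm zp}+o(1)$.

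For the three-dimensional contact interaction, the customary renormalization of the couplings, which is not part of the theorem, turns (15) into

$$E_{\rm LHY}=\frac12\sum_{\mathbf k}\Big[\omega_{\mathbf k+}+\omega_{\mathbf k-}-2\epsilon_k-\Delta-gn+\frac{u^2+\lambda^2-2u\lambda s^2}{2\epsilon_k}\Big].$$

The sum converges at large $k$ by Eq. (B2). Moreover, $\omega_++\omega_-=({\rm tr}K+2\sqrt{\det K})^{1/2}$ with $\det K>0$. The zero-point energy thus has no singularity at the quasi-particle EPs.

## V. Excitation spectrum

The explicit formulas in this section are for $w_{\mathbf k}=1$.

### A. Spontaneous $\mathcal{PT}$-symmetry breaking

Put $z=\sqrt{1+\Delta/\epsilon_k}$, which decreases from $\infty$ to $1$ as $k$ grows, and put $Q=\Delta-2\kappa$. Then $Y-X=\epsilon_k(Pz^2+Q)$. The frequencies (14) are non-real exactly when $|Pz^2+Q|<4|G|z$. This requires $4G^2>PQ$, and it is then equivalent to

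$$\Big|\sqrt{4G^2-PQ}-2|G|\Big|<Pz<\sqrt{4G^2-PQ}+2|G|. \tag{17}$$

There is at most one broken interval, and it is bounded away from $k=0$.

For $\eta<1$ and $\gamma>0$, the same condition reads $f_-(z)<u<f_+(z)$, where

$$f_\pm(z)=\tfrac\Delta2(1+z^2)+\lambda(cz\pm s)^2.$$

Both functions increase without bound on $z\ge1$. Their values at $z=1$ therefore give the complete phase diagram of region A:

| Condition | Quasi-particle spectrum |
|---|---|
| $u\le\Delta+\lambda e^{-2\beta}$ | real for all $k$ |
| $\Delta+\lambda e^{-2\beta}<u\le\Delta+\lambda e^{2\beta}$ | non-real for $k>k_1>0$ |
| $u>\Delta+\lambda e^{2\beta}$ | non-real for $0<k_1<k<k_2$ |

The phases V and VI of Ref. [2], in which $\mathcal{PT}$ breaking extends to $k=0$, do not occur. For example, that work finds complex low-momentum modes at $\tilde\Omega=0.2$, $\eta=-0.8$, $\gamma=0.45$. Here (7) gives $s<0.1$, so the point lies in region A and $\Delta>0.39\,gn>u$. All frequencies are real.

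The spectrum can also be real beyond the single-particle EP. At $\eta=0$, $\tilde\Omega=1/2$ and $\gamma=27/20$, the root of (7) is $s=3/4$. Then $\kappa=7\Omega/16$, $\delta>0$ and $\Delta=8\Omega/5>u$. Every level (16) is real, although every single-particle eigenvalue is complex.

By Theorem 1, non-real frequencies give non-real eigenvalues of $H_N$. The transition itself also survives at finite $N$, as shown in Appendix C.

**Corollary.** *Suppose the discriminant in (14), at an allowed momentum $\mathbf k$, changes sign as $\gamma$ passes through a value $\gamma_1$ interior to region A or B. Suppose also that no other level of total momentum $\mathbf k$ coincides there with $E_{\rm zp}+\omega_{\mathbf k\pm}$. Then, for large $N$, $H_N$ has a $2\times2$ Jordan block at some $\gamma_N\to\gamma_1$.*

### B. Gapless excitation

We have $\det K_{\mathbf k}=\epsilon_k(\epsilon_k+\Delta)[(\epsilon_k+2\kappa)(\epsilon_k+P)+4G^2]$, and $\omega_{\mathbf k+}^2\to\Delta P$ as $k\to0$. Hence

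$$\omega_{\mathbf k-}=vk+O(k^3),\qquad mv^2=\kappa+\frac{2G^2}{P}=u-\frac{\lambda s^2\,\Omega}{\Omega+\lambda c^3}>0. \tag{18}$$

The same velocity results whenever $w_{\mathbf k}\to1$ as $k\to0$. Taking $N\to\infty$ first, the exact spectrum contains a level $2\pi v/L+o(1/L)$ above the ground state. There is no gap.

As a check, Eq. (7) gives $n\,d\beta/dn=-2G/P$ at fixed $g$. With $\mu=d(ne)/dn$, it follows that $n\,d\mu/dn=mv^2$, which is the compressibility sum rule.

The origin of the gap in Ref. [2] can be read off from (4). At $\tanh\beta=\gamma$, the coefficient of the linear term is

$$ie'=-ign\,\frac{\gamma(1-\eta)}{2(1-\gamma^2)}.$$

This is $gn$ times the odd-parity coupling $u''$ of that paper. The resulting term of order $\sqrt N$ is missing from its Bogoliubov Hamiltonian. The term vanishes only for $\gamma=0$ or $\eta=1$, where the reported gap vanishes too.

The *spin* branch does have a gap, $\sqrt{\Delta P}$. For $\eta>1$, consider the boundary $\gamma=\gamma_c$ of (9). The right side of (7) has a nondegenerate maximum there, so $P\propto(\gamma_c-\gamma)^{1/2}$. The spin gap therefore closes as $(\gamma_c-\gamma)^{1/4}$, at a mean-field Yang-Lee edge [8]. For $\tilde\Omega\le3\sqrt3/2$, Theorem 1 holds all the way up to this edge.

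## VI. $\gamma$-induced liquid

Let $-1<\eta<1$ and put $t_*=\sqrt{(1+\eta)/2}$. Reference [2] predicts mean-field collapse for $\gamma>t_*$. For type (a), however, Eq. (11) with $\beta=0$ gives ${\rm Re}\,E\ge N(u/2-\Omega)-gn\,w(0)$ for every eigenvalue $E$ and every $\gamma$. At mean-field order, the energy per atom thus grows at high density.

Since $e(\beta)$ is stationary, the pressure is $n^2\,de/dn=n\kappa/2$. It has the sign of $t_*-\tanh\beta$. By (7), $\beta$ decreases to zero as $n$ grows. For $\gamma>t_*$, the pressure therefore changes from negative to positive at a single density.

**Theorem 2.** *Let $w$ be of type (a) and $t_*<\gamma<1/t_*$. Define*

$$n_{\rm eq}=\frac{2\Omega(\gamma-t_*)}{g\sqrt{1-\eta^2}},\qquad e_{\rm eq}=-\Omega\,\frac{1-\gamma t_*}{\sqrt{1-t_*^2}}. \tag{19}$$

*For all $N$, $L$ and $g$, every eigenvalue of $H_N$ obeys ${\rm Re}\,E\ge Ne_{\rm eq}-gn\,w(0)$. At $n=n_{\rm eq}$, the ground-state energy is $Ne_{\rm eq}+O(1)$ as $N\to\infty$. Moreover, $e_{\rm eq}$ lies strictly below the free-atom threshold $-\Omega\,{\rm Re}\sqrt{1-\gamma^2}$.*

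*Proof.* Choose $\tanh\beta=t_*$. At every density this gives $\kappa=0$, $e(\beta)=e_{\rm eq}$ and $\delta=-2e_{\rm eq}>0$. The lower bound follows from (11).

At $n=n_{\rm eq}$, this $\beta$ solves (7). The parameters then lie in region A, and Theorem 1 applies.

The last claim follows from $1-\gamma t_*>0$ and $(1-\gamma t_*)^2-(1-\gamma^2)(1-t_*^2)=(\gamma-t_*)^2$. ∎

The gas thus has a zero-pressure state that is bound relative to free atoms and minimizes the leading-order energy per atom over all densities. Its sound velocity is nonzero, with $mv^2=2G^2/P$. Its density scales as $\Omega/g$, in place of the $(mg)^{-3}$ of an LHY-stabilized droplet [2,9].

The stabilizing force appears in the low-density expansion. For $\gamma<1$,

$$e=e(\beta_0)+\frac{\lambda^2\gamma^2}{2\Omega(1-\gamma^2)^{5/2}}+O(\lambda^3).$$

The second term is a three-body repulsion. A density-dependent spin orientation is known to generate a three-body force in Hermitian driven mixtures, where it is attractive [10]. The imaginary field reverses its sign.

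## VII. Experimental relevance

Reference [2] proposes to realize (1) in $^{87}$Rb with state-selective loss and post-selection. Our results cover both signs of $1-\eta$. The predictions that most clearly differ from that work are the linear dispersion (18), real frequencies at small $k$, and the density (19).

These are statements about the spectrum. Post-selected evolution at long times favors eigenvalues with large imaginary part, so the states described here would have to be prepared and probed at short times. We make no claim about their lifetime in a lossy gas.

## VIII. Summary and discussion

We have derived the Bogoliubov spectrum of a $\mathcal{PT}$-symmetric BEC from the many-body Hamiltonian. The result confirms quasi-particle $\mathcal{PT}$ breaking, removes the gap and the collapse, and extends to $\gamma>1$ and $\eta>1$. The key is a single complex spin rotation that both cancels the linear term and makes the Hermitian part control all excitations.

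Three limitations remain.

1. As in Refs. [5,6], we take $N\to\infty$ at fixed box size. The dilute thermodynamic limit is not proved.
2. Theorem 2 concerns the bulk liquid. It does not construct a finite droplet in free space.
3. The conditions (10) are sufficient, and we do not claim that they are optimal.

Some upper limit on $\gamma$ is nevertheless necessary. For $w\equiv1$, the states with all atoms at $\mathbf k=0$ form an invariant subspace, on which the trace of $H_N$ is independent of $\gamma$. Yet $e\to\infty$ as $\gamma\to\infty$ when $\eta<1$. A different state must eventually lie lowest, and locating that transition is an open problem.

## Appendix A: Convergence of the many-body spectrum

We use units $gn=1$. Constants $C$ are independent of $N$.

Following Ref. [6], delete the occupation number of $\varphi$. This identifies the $N$-body space with the states of at most $N$ excitations in the Fock space $\mathcal F$ of all other modes. Let $\mathcal N$ count excitations and put $\Lambda=1+T+N_b$. Then $\mathcal N\le C\Lambda$, and $\Lambda^{-1/2}$ is compact. Define

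$$M_N=\Lambda^{-1/2}(\mathcal L_N+C_0)\Lambda^{-1/2},\qquad M=\Lambda^{-1/2}(\mathcal L+C_0)\Lambda^{-1/2},$$

and set $M_N=1$ on $\mathcal N>N$. This extension only adds eigenvalues of $\mathcal L_N$ that tend to $+\infty$. We show that, for a suitable $C_0$,

$$\|M_N\|\le C,\qquad {\rm Re}\,M_N\ge\alpha>0,\qquad M_N\to M\ \text{ strongly}. \tag{A1}$$

**1. Uniform bound.** Let $W$ be any exchange-symmetric two-body operator such that $W$ and $W^\dagger$ send $\varphi\otimes\varphi$ to states with both atoms excited. Put $\tau=1+(p_1^2+p_2^2)/2m$ and $\|W\|_*=\|\tau^{-1/2}W\tau^{-1/2}\|$. We claim that

$$\Big|\Big\langle f,\frac1{N-1}\sum_{i<j}W_{ij}\,f'\Big\rangle\Big|\le C\|W\|_*\|\Lambda^{1/2}f\|\,\|\Lambda^{1/2}f'\|. \tag{A2}$$

Let $\Pi$ project on $\varphi\otimes\varphi$ and put $\bar\Pi=1-\Pi$. Then $W=\bar\Pi W\bar\Pi+W\Pi+\Pi W$.

With $h=p^2/2m+|b\rangle\langle b|$, we have $\bar\Pi\tau\le C(h_1+h_2)$. By Bose symmetry, the part $\bar\Pi W\bar\Pi$ contributes at most

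$$CN\|W\|_*\langle h_1+h_2\rangle_f^{1/2}\langle h_1+h_2\rangle_{f'}^{1/2}.$$

This satisfies (A2), because $N\langle h_1\rangle=\langle T+N_b\rangle$.

The part $W\Pi$ gives $A^\dagger a_0a_0/[2(N-1)]$, where $A^\dagger=\sum W_{\mu\nu}\psi_\mu^\dagger\psi_\nu^\dagger$ and $\mu,\nu$ run over excited modes. The amplitudes obey $\sum|W_{\mu\nu}|^2/(1+\epsilon_\mu+\epsilon_\nu)\le\|W\|_*^2$. On the component $f_\ell$ with $\ell$ excitations, the Cauchy-Schwarz inequality gives

$$\|Af_\ell\|^2\le\|W\|_*^2\sum_{\mu\nu}(1+\epsilon_\mu+\epsilon_\nu)\|\psi_\mu\psi_\nu f_\ell\|^2\le C\|W\|_*^2\,\ell\,\|\Lambda^{1/2}f_\ell\|^2.$$

Now use $\|a_0a_0\|\le N$ and $\sqrt\ell\,\|f'_{\ell-2}\|\le C\|\Lambda^{1/2}f'_{\ell-2}\|$, and sum over $\ell$. This proves (A2) for $W\Pi$, and the part $\Pi W$ follows by taking adjoints.

**2. Interactions of type (a).** Here $W$ is bounded. Equations (6) and (A2) give the first property in (A1), and Lemma 1 gives the second.

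For the third, consider the second-quantized interaction acting on a vector with boundedly many excitations.

- Terms with three or four condensate operators vanish by (6).
- Terms with two converge to those in (13).
- Terms with one or none are $O(N^{-1/2})$ or $O(N^{-1})$, respectively.

Such vectors are dense and the $M_N$ are uniformly bounded, so $M_N\to M$ strongly.

**3. Interactions of type (b).** Approximate $w$ by the Fejér kernel $w_k^{J}=\max(0,1-|k|/J)$, which is of type (a). The difference $W-W^J$ equals $w-w^J$ times a fixed spin matrix, and it satisfies the hypothesis of step 1. A Hilbert-Schmidt estimate at fixed total momentum gives

$$\|W-W^J\|_*^2\le C\sum_{k,k'}\frac{(1-w^J_{k-k'})^2}{(1+\epsilon_k)(1+\epsilon_{k'})},$$

which tends to zero as $J\to\infty$ by dominated convergence. By (A2), $M_N^J\to M_N$ in norm, uniformly in $N$.

The coefficients of $T$ and $N_b$ in Lemma 1 do not depend on $J$. Fixing one large $J$ and then choosing $C_0$ therefore gives the first two properties in (A1). Strong convergence passes through the uniform approximation, and the limit is (13) with $w_k=1$.

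**4. Eigenvalues.** By (A1), $\|M_N^{-1}\|\le1/\alpha$, and $M_N^{-1}-M^{-1}=M_N^{-1}(M-M_N)M^{-1}$ tends to zero strongly. Multiplication by a compact operator upgrades this to norm convergence:

$$(\mathcal L_N+C_0)^{-1}=\Lambda^{-1/2}M_N^{-1}\Lambda^{-1/2}\longrightarrow(\mathcal L+C_0)^{-1}. \tag{A3}$$

Consequently, the spectral (Riesz) projection for any closed contour avoiding the spectrum of $\mathcal L$ converges in norm. Its rank is then eventually equal to the limiting rank [11].

It remains to exclude eigenvalues that escape in the imaginary direction. An eigenvalue $\zeta$ with normalized eigenvector $f$ satisfies $\zeta+C_0=\langle\Lambda^{1/2}f,M_N\Lambda^{1/2}f\rangle$. Hence $|\zeta+C_0|\le(C/\alpha)\,{\rm Re}(\zeta+C_0)$, and all eigenvalues with ${\rm Re}\,\zeta\le E$ lie in one fixed bounded set.

These eigenvalues therefore converge to those of $\mathcal L$, with algebraic multiplicities. All the operators commute with translations, so this also holds in each momentum sector.

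## Appendix B: Spectrum of the quadratic Hamiltonian

The spectrum of a finite set of complex oscillators is due to Sjöstrand [12]. We give a direct argument that includes multiplicities and infinitely many modes.

For each pair $\pm\mathbf k$, write $\psi_{\pm\mathbf k}=(\psi^{(1)}\pm i\psi^{(2)})/\sqrt2$ and $\psi^{(r)}=(D^{1/2}x+D^{-1/2}\nabla_x)/\sqrt2$, with $x=x^{(r)}\in\mathbb R^2$. The pair contributes two copies of

$$\tfrac12(-\nabla^2+x^TKx)-\tfrac12{\rm tr}(D+B).$$

The mode $b_0$ gives one scalar copy with $K=\Delta P$.

Since ${\rm Re}\,K>0$, the symmetric square root

$$\Gamma=K^{1/2}=\frac2\pi\int_0^\infty(1+y^2K^{-1})^{-1}dy$$

also has ${\rm Re}\,\Gamma>0$. Here we used that inversion preserves positivity of the Hermitian part. Thus $\chi=e^{-x^T\Gamma x/2}$ is square integrable, and polynomials times $\chi$ are dense. For a polynomial $F$,

$$\tfrac12(-\nabla^2+x^TKx)F\chi=\chi\big[-\tfrac12\nabla^2+(\Gamma x)\cdot\nabla+\tfrac12{\rm tr}\,\Gamma\big]F. \tag{B1}$$

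The Laplacian lowers the degree. In monomials of linear forms that triangularize $\Gamma$, the right side is triangular, with diagonal entries $(n_++\frac12)\omega_++(n_-+\frac12)\omega_-$. Using linear forms in $x^{(1)}\pm ix^{(2)}$ assigns the momenta $\pm\mathbf k$.

Let $\mathcal L^{(J)}$ be (13) with $B_{\mathbf k}$ set to zero for $k>J$. The polynomial states, tensored with occupation-number states of the free modes, give increasing finite-dimensional invariant subspaces with dense union. Each finite-rank Riesz projection leaves these subspaces invariant, so its range lies in one of them. The triangular form therefore lists all eigenvalues of $\mathcal L^{(J)}$ with their algebraic multiplicities.

The pairing estimate of Appendix A gives

$$\|\Lambda^{-1/2}(\mathcal L-\mathcal L^{(J)})\Lambda^{-1/2}\|\le C\sup_{k>J}\frac{w_{\mathbf k}}{\epsilon_k}+C\Big(\sum_{k>J}\frac{w_{\mathbf k}^2}{\epsilon_k}\Big)^{1/2}\to0.$$

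Step 4 of Appendix A thus applies to $\mathcal L^{(J)}\to\mathcal L$. Since $\omega_{\mathbf k\pm}=\epsilon_k+O(1)$, only finitely many modes can be excited below a given real part.

Finally, expand the identity

$$\omega_++\omega_--{\rm tr}D=\frac1\pi\int_0^\infty\ln\det\big[1+2BD(D^2+y^2)^{-1}\big]dy$$

at large $k$. This gives

$$\omega_++\omega_--{\rm tr}(D+B)=-w_{\mathbf k}^2\,\frac{u^2+\lambda^2-2u\lambda s^2}{2\epsilon_k}+O(w_{\mathbf k}^2/\epsilon_k^2). \tag{B2}$$

Hence (15) converges for both types of interaction, and the spectrum of $\mathcal L$ is (16). Together with Appendix A, this proves Theorem 1. ∎

## Appendix C: Exceptional points at finite $N$

The proof of (A3) is unchanged if $\gamma$ is replaced by a convergent sequence, so the convergence is uniform near $\gamma_1$. In the sector of momentum $\mathbf k$, a fixed small contour then encloses exactly two eigenvalues of $\mathcal L_N$.

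Their squared difference is continuous in $\gamma$, and it is real by the antiunitary symmetry. It converges to $(\omega_{\mathbf k+}-\omega_{\mathbf k-})^2$, which changes sign at $\gamma_1$. It therefore vanishes at some $\gamma_N\to\gamma_1$.

The nilpotent part of $\mathcal L_N$ at this double eigenvalue is a contour integral of the resolvent, so it converges to that of $\mathcal L$. The pair $\pm\mathbf k$ is a separate tensor factor of $\mathcal L$. On its linear polynomials, (B1) acts as $\Gamma$ plus a constant.

At $\gamma_1$, the matrix $\Gamma$ has a double eigenvalue. It is not a multiple of the identity, because a sign change of the discriminant requires $Gw_{\mathbf k}\ne0$. The limiting nilpotent part is thus nonzero, and so is the one at large $N$. ∎

## References

[1] C. M. Bender and S. Boettcher, Phys. Rev. Lett. **80**, 5243 (1998).

[2] X. Cui, *Quantum fluctuations on top of a $\mathcal{PT}$-symmetric Bose-Einstein Condensate*, arXiv:2108.04403.

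[3] J. Alexandre, J. Ellis, P. Millington and D. Seynaeve, arXiv:1805.06380; P. D. Mannheim, arXiv:1808.00437; A. Fring and T. Taira, arXiv:1906.05738.

[4] C. Panu, U. Peschel, O. A. Egorov, E. A. Ostrovskaya and E. Estrecho, arXiv:2610.16525.

[5] R. Seiringer, Commun. Math. Phys. **306**, 565 (2011).

[6] M. Lewin, P. T. Nam, S. Serfaty and J. P. Solovej, Commun. Pure Appl. Math. **68**, 413 (2015).

[7] M. Ginzburg, S. Rademacher and G. De Palma, arXiv:2601.13038.

[8] M. E. Fisher, Phys. Rev. Lett. **40**, 1610 (1978).

[9] D. S. Petrov, Phys. Rev. Lett. **115**, 155302 (2015).

[10] A. Hammond, L. Lavoine and T. Bourdel, Phys. Rev. Lett. **128**, 083401 (2022).

[11] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1976), Ch. IV, §3.

[12] J. Sjöstrand, Ark. Mat. **12**, 85 (1974).
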